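\documentclass[onecolumn,amsmath,amssymb,nofootinbib]{revtex4}
\begin{document}

\title{Stratification thresholds and the number of strata\\
for axionically active plasma in a dyon magnetosphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The static equilibrium of a relativistic plasma around an axionic dyon with the Reissner--Nordstr\"om metric is studied in the model of Balakin and Groshev with the standard Lorentz force. The key electrostatic equation is treated in its full nonlinear form, with no expansion in the potential, the temperature or the distance. We prove that it has exactly one bounded solution, and that the total electric charge does not depend on the axion field. For the Boltzmann electron-ion plasma we show that stratification is absent if and only if the effective axionic charge lies between two finite thresholds. We bound these thresholds explicitly and find their limits at strong axion-photon coupling. If the dyon surface is not below the photon sphere, the electric field changes sign at most three times, and this bound is attained. In the Boltzmann electron-positron plasma the field changes sign exactly once for every nonzero axionic charge.
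\end{abstract}

\maketitle

\section{Introduction}

Gravity acts differently on the ions and electrons of an equilibrium plasma, and an electric field arises to keep them together. This effect was found by Pannekoek \cite{P} and Rosseland \cite{R}. It gives a star a net charge proportional to its mass \cite{BH,Nes}, and it has a counterpart in general relativity (see, e.g., \cite{Klein,OB}).

Axion electrodynamics supplies a second source of the electric field. A magnetic monopole in an axionic environment becomes a dyon \cite{Witten,FP,Wilczek}, and the same mechanism works for black holes \cite{LW}. Balakin and Groshev \cite{BG} combined the two sources by placing a relativistic plasma around an axionic dyon. They derived a nonlinear equation for the electric potential and distinguished two types of profiles. The plasma is only {\it polarized} when the potential is monotonic, and it is {\it stratified} when the electric field changes sign. After linearization they found stratification numerically in the near zone of a hot electron-ion plasma, and they established at least one change of sign in the far zone of an electron-positron plasma. The conditions that separate the two types were described only qualitatively.

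Subsequent works dealt with multipole fields \cite{BG2}, modified axion potentials \cite{BG3}, nonminimal dyons \cite{BG4}, perturbations of axionic black holes \cite{ZDT}, and pair discharges near pulsars with axion hair \cite{Witte}. We know of no work that returns to the stratification problem of \cite{BG}. Here we solve it for the Boltzmann plasma by answering three groups of questions.

The first group concerns the nonlinear equation itself. Does a bounded solution exist, is it unique, and what charge does a distant observer see? For any Fermi--Dirac plasma with positive temperature and charges of both signs, we find exactly one bounded solution. Its total charge is independent of the axion field.

The second group concerns the onset of stratification. For which values of the effective axionic charge $K$ is the potential monotonic? For the electron-ion plasma with singly charged ions, we prove that these values fill one bounded closed interval. Thus a sufficiently large $|K|$ produces stratification, whatever the sign of $K$.

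The third group concerns the number of strata. Can the field reverse more than once? We prove that it reverses at most three times outside the photon sphere, and that zero, one, two and three reversals all occur. The full classification is given by formula (\ref{table}).

Two of our tools are classical. The first is the maximum principle \cite{PW}, with the Sturm-type idea of using it to count extrema (see, e.g., \cite{Matano}); the monotonicity of the potential in Poisson--Boltzmann models of electrolytes is studied, e.g., in \cite{LE,HL}. The second is the estimation of Bessel ratios from their Riccati equation \cite{Segura}. The new steps are the identity (\ref{Wdot}), which limits the number of strata, and the comparison function (\ref{zeta}), which yields the thresholds.

The text is arranged as follows. Section II recalls the model. Section III establishes the properties common to all plasma compositions. Sections IV and V treat the electron-ion and electron-positron plasmas, respectively. Section VI collects the conclusions and the limits of their validity.

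\section{The model}

The equations of this Section are those of \cite{BG}. The gravitational field is fixed:
\begin{equation}
ds^2=c^2N\,dt^2-\frac{dr^2}{N}-r^2d\Omega^2\,,\qquad
N(r)=1-\frac{r_g}{r}+\frac{r_\mu^2}{r^2}\,,\qquad r_g=\frac{2GM}{c^2}>2r_\mu\,.
\end{equation}
The horizons are at $r_\pm$. The plasma occupies the region $r\ge r_*>r_+$, where $0<N<1$ and $N'>0$. The prime denotes $d/dr$, and we call the sphere $r=r_*$ the surface.

\subsection{Equilibrium plasma}

Let $\Theta(r)$ be the electric potential, with $\Theta(r_*)=0$. Particles of the sort ${\rm a}$ have charge $e_{\rm a}$ and energy $\varepsilon_{\rm a}=c\sqrt{m_{\rm a}^2c^2+p^2}$. For the standard Lorentz force the occupation numbers and the charge density are
\begin{equation}
F_{\rm a}=\left[\exp\frac{\sqrt N\,\varepsilon_{\rm a}+e_{\rm a}\Theta-{\cal M}_{\rm a}}{k_BT_0}+1\right]^{-1},\qquad
\rho(r,\Theta)=\frac{2}{h^3\sqrt N}\sum_{\rm a}e_{\rm a}\int F_{\rm a}\,d^3p\,.
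\label{rho}
\end{equation}
The constants ${\cal M}_{\rm a}$ are fixed by the particle densities at the surface, where the plasma is neutral. The local temperature is $T=T_0/\sqrt N$. We assume that $T_0>0$ and that charges of both signs are present. Then $\rho$ is analytic in $\sqrt N$ and $\Theta$, and
\begin{equation}
\partial_\Theta\rho<0\,,\qquad \rho\to\mp\infty\quad{\rm as}\quad\Theta\to\pm\infty\,.
\label{mono}
\end{equation}
The same is true in the Boltzmann limit. Hence the condition $\rho(r,\Theta_{\rm P})=0$ defines a unique function $\Theta_{\rm P}(r)$, the Pannekoek--Rosseland potential, and $\Theta_{\rm P}(r_*)=0$.

\subsection{Key equation of axion electrostatics}

Let $\mu\ne0$ be the magnetic charge and $1/\Psi_0$ the axion-photon coupling constant. As in \cite{BG}, the axion field $\Phi$ stays at the minimum of its modified potential, so that
\begin{equation}
(r^2\Theta'+\mu\Phi)'=-4\pi r^2\rho\,,\qquad r^2N\Phi'=K-\frac{\mu}{\Psi_0^2}\,\Theta\,.
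\label{master}
\end{equation}
The integration constant $K$ is the effective axionic charge. We put $r_{\rm A}=|\mu|/\Psi_0$ and use the coordinate $u=-1/r\in[u_*,0)$. For any function $z$ the derivative $z_u=r^2z'$ has the sign of $z'$. Elimination of $\Phi$ gives the key equation
\begin{equation}
\Theta_{uu}=H(u,\Theta)\equiv\frac{r_{\rm A}^2\Theta-\mu K}{N}-\frac{4\pi\rho}{u^4}\,,\qquad\Theta(u_*)=0\,.
\label{key}
\end{equation}
We look for bounded solutions. Once $\Theta$ is known, $\Phi$ follows from (\ref{master}) by quadrature.

Solutions of (\ref{key}) are analytic in $r$. Unless $\Theta$ is constant, the half-line $r\ge r_*$ therefore splits into maximal intervals of strict monotonicity. We call them {\it strata}, rising or falling according to the behavior of $\Theta$. A stratum is {\it detached} if it does not touch the surface. The number of sign changes of the electric field $E=-\Theta'$ is denoted by ${\cal R}$, and stratification means that ${\cal R}\ge1$.

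\section{General properties of the electric potential}

\subsection{Remark concerning linear equations}

We will repeatedly meet the equation
\begin{equation}
z_{uu}-gz=j\,,\qquad g\ge g_0u^{-4}\,,\quad g_0>0\,,
\label{lin}
\end{equation}
with continuous $g$ and $j$. It has three elementary properties.

\smallskip\noindent
{\it (i) If $z(u_1)\ge0$, $z_u(u_1)\ge0$ and $j\ge0$ on $[u_1,0)$, then either $z\equiv0$ there or $z\to+\infty$ as $u\to0$.}

\noindent
{\it (ii) If $z(u_1)\ge0$, $z_u(u_1)\le0$ and $j\ge0$ on $[u_*,u_1]$, then $z(u_*)\ge0$.}

\noindent
{\it (iii) If $z$ is bounded, $z(u_1)\le0$ and $j\ge0$ on $[u_1,0)$, then $z\le0$ there.}

\smallskip
Indeed, we can write
$$
z(u)=z(u_1)+z_u(u_1)(u-u_1)+\int_{u_1}^u(u-v)(gz+j)\,dv\,.
$$
Iteration of this Volterra equation shows that, in cases (i) and (ii), $z$ is not less than the sum of the terms that do not contain the unknown function. This sum is nonnegative, which proves (ii). In case (i) it is also nondecreasing. If it is not identically zero, then $z_{uu}\ge{\rm const}\cdot u^{-4}>0$ near $u=0$, and two integrations give $z\to+\infty$. Finally, if (iii) failed, there would be a point with $z>0$ and $z_u>0$, and (i) would contradict boundedness.

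\subsection{Balance potential, existence and uniqueness}

The function $u^4H$ is analytic up to $u=0$, and $\partial_\Theta(u^4H)>0$. By (\ref{mono}) and the implicit function theorem, the equation $H=0$ has a unique root $\Theta_0(u)$, which is analytic on the closed interval $[u_*,0]$. Moreover,
\begin{equation}
\Theta_0=\Theta_{\rm P}+O(u^4)\,.
\label{bal}
\end{equation}
We call $\Theta_0$ the {\it balance potential}. For any bounded solution, the mean value theorem turns (\ref{key}) into
\begin{equation}
\Theta_{uu}=g\,(\Theta-\Theta_0)\,,\qquad g_0u^{-4}\le g\le g_1u^{-4}\,,
\label{mv}
\end{equation}
with positive constants $g_0$ and $g_1$.

To construct a solution, we consider the interval $[u_*,-\epsilon]$ with the boundary values $0$ and $\Theta_0(-\epsilon)$. The convex coercive functional $\int\big[\frac12\Theta_u^2+\int_{\Theta_0}^{\Theta}H(u,v)\,dv\big]du$ has a minimizer, which solves the key equation. At an interior maximum $\Theta\le\Theta_0$, and at an interior minimum $\Theta\ge\Theta_0$. Therefore
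\begin{equation}
\min(0,\inf\Theta_0)\le\Theta\le\max(0,\sup\Theta_0)\,.
\label{bounds}
\end{equation}
The equation then bounds the derivatives on compact subintervals, and a subsequence converges to a solution as $\epsilon\to0$. The difference of two bounded solutions satisfies (\ref{lin}) with $j=0$ and vanishes at $u_*$, so it is zero by (iii). Thus, {\it the key equation has exactly one bounded solution, and it obeys (\ref{bounds}).}

\subsection{Far zone}

The difference $z=\Theta-\Theta_0$ satisfies (\ref{lin}) with $j=-\Theta_{0\,uu}$. We choose $u_1$ with $u_1^2\le g_0/24$. We then choose $C$ such that $g_0C\ge2\sup|\Theta_{0\,uu}|$ and $Cu_1^4\ge|z(u_1)|$. Property (iii) applies to $\pm z-Cu^4$ and gives $|z|\le Cu^4$ on $[u_1,0)$. By (\ref{mv}), $\Theta_{uu}$ is bounded. Together with (\ref{bal}) this yields
\begin{equation}
\Theta=\Theta_{\rm P}+O(r^{-4})\,,\qquad r^2E=Q+O(r^{-1})\,,
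\label{far}
\end{equation}
uniformly for $K$ in bounded sets, where $Q=-\Theta_{{\rm P}\,u}(0)$. Differentiating the neutrality condition, we find
\begin{equation}
Q=\frac{GM}{c^2}\,\frac{\sum_{\rm a}e_{\rm a}\int\varepsilon_{\rm a}F_{\rm a}(1-F_{\rm a})\,d^3p}{\sum_{\rm a}e_{\rm a}^2\int F_{\rm a}(1-F_{\rm a})\,d^3p}\,.
\label{Q}
\end{equation}
The integrals are taken at $N=1$ and $\Theta=\Theta_{\rm P}(\infty)$. This is the relativistic form of the Pannekoek--Rosseland charge, and it contains neither $K$ nor $\Psi_0$. Thus, {\it the axionically induced charge is screened completely.}

\subsection{Strata of the true and balance potentials}

Consider a detached rising stratum $(r_1,r_2)$. The potential has a minimum at $r_1$, so (\ref{mv}) gives $\Theta(r_1)\ge\Theta_0(r_1)$. Similarly $\Theta(r_2)\le\Theta_0(r_2)$; for $r_2=\infty$ this follows from (\ref{bal}) and (\ref{far}). Hence $\Theta_0(r_2)>\Theta_0(r_1)$. The argument for a falling stratum is the same, and we obtain the following rule.

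\smallskip\noindent
{\it Rule of strata. Each detached rising stratum contains a point with $\Theta_0'>0$, and each detached falling stratum contains a point with $\Theta_0'<0$.}

\section{Boltzmann electron-ion plasma}

\subsection{Reduced key equation}

\subsubsection{Dimensionless form}

Let the ions have charge $e>0$ and mass $m_{\rm i}>m_{\rm e}$, and let $n_*$ be the surface density of each component. We introduce
\begin{equation}
y=\frac{e\Theta}{k_BT_0}\,,\qquad\kappa=\frac{e\mu K}{k_BT_0\,r_{\rm A}^2}\,,\qquad
\lambda_{\rm a}(r)=\frac{m_{\rm a}c^2\sqrt N}{k_BT_0}\,,\qquad f=\frac{r_{\rm A}^2}{N}\,.
\end{equation}
The Boltzmann number density is proportional to $\lambda_{\rm a}^{-1}K_2(\lambda_{\rm a})\,e^{-e_{\rm a}\Theta/k_BT_0}$, where $K_2$ is the Macdonald function. Equation (\ref{key}) becomes
\begin{equation}
y_{uu}=f\left[y-\kappa-Ae^{-y}+Be^{y}\right],
\label{y}
\end{equation}
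\begin{equation}
A=A_*\frac{r^4K_2(\lambda_{\rm i}(r))}{r_*^4K_2(\lambda_{\rm i}(r_*))}\,,\qquad
B=A_*\frac{r^4K_2(\lambda_{\rm e}(r))}{r_*^4K_2(\lambda_{\rm e}(r_*))}\,,\qquad
A_*=\frac{4\pi e^2n_*r_*^4}{k_BT(r_*)\,r_{\rm A}^2}\,.
\end{equation}
In these units the Pannekoek--Rosseland potential is $P=\frac12\ln(A/B)$. The balance potential $\theta$ is the root of
\begin{equation}
\kappa=\theta-Ae^{-\theta}+Be^{\theta}=\theta+2\sqrt{AB}\,\sinh(\theta-P)\,,
\label{theta}
\end{equation}
and it lies between $P$ and $\kappa$.

Below, the dot denotes $d/d\ln\sqrt N$. On functions of $\lambda_{\rm a}$ it acts as $d/d\ln\lambda_{\rm a}$.

\subsubsection{Remark concerning the Macdonald function}

Let $\eta(\lambda)=-d\ln K_2/d\ln\lambda=2+\lambda K_1/K_2$. The Bessel equation gives
\begin{equation}
\dot\eta=\eta^2-\lambda^2-4\,,\qquad\ddot\eta=2\eta\dot\eta-2\lambda^2\,.
\label{ric}
\end{equation}
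We need the inequalities
\begin{equation}
0<\dot\eta<\eta-\tfrac12\,,\qquad1<\omega\equiv\ddot\eta/\dot\eta<2\,.
\label{bessel}
\end{equation}
Estimates of this kind are well known \cite{BPV,Segura}, and we include a proof for completeness. The large-$\lambda$ expansion of $K_2$ \cite{DLMF} can be differentiated termwise. It gives $\eta=\lambda+\frac12+\frac{15}{8\lambda}+O(\lambda^{-2})$, whence $\eta-\dot\eta\to\frac12$ and $\omega=1+\frac{15}{4\lambda^2}+O(\lambda^{-3})$.

First, $\dot\eta>0$ for large $\lambda$. At the last zero of $\dot\eta$ we would have $\ddot\eta=-2\lambda^2<0$, which is impossible. So $\dot\eta>0$ everywhere, and (\ref{ric}) yields
$$
\dot\omega=2\dot\eta+(\omega-2)(2\eta-\omega)\,.
$$
Second, at the last point with $\omega=2$ we would have $\dot\omega>0$, which is impossible. Third, suppose that there is a last point with $\omega=1$. Beyond it $\eta-\dot\eta$ decreases to $\frac12$, since its derivative is $\dot\eta(1-\omega)$. At that point we would then have $\dot\omega=1-2(\eta-\dot\eta)<0$, which is again impossible. Hence $\omega>1$ and $\eta-\dot\eta>\frac12$ everywhere, and (\ref{bessel}) is proved.

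We write $\eta_{\rm a}=\eta(\lambda_{\rm a})$. By (\ref{bessel}) and the Cauchy mean value theorem,
\begin{equation}
\delta\equiv\eta_{\rm i}-\eta_{\rm e}>0\,,\qquad1<\gamma\equiv\frac{\dot\eta_{\rm i}-\dot\eta_{\rm e}}{\delta}<2\,.
\label{gamma}
\end{equation}
Since $\dot P=-\delta/2$, the function $P$ decreases strictly from $0$ to a finite value $P_\infty<0$. The total charge is $Q=r_gk_BT_0\,\delta(\infty)/4e>0$; in the nonrelativistic limit this is the classical value $GM(m_{\rm i}-m_{\rm e})/2e$. By (\ref{far}), the number of strata is finite and {\it the outermost stratum is falling.}

\subsubsection{Inner, intermediate and outer zones}

The geometry enters through the function $\sigma=4\dot r/r=8N/(rN')$. From the identity $(r^2N')^2=(r_+-r_-)^2+4r_\mu^2N$ we obtain
\begin{equation}
\dot\sigma=\frac{\sigma^2}{4}+(1+q)\sigma\,,\qquad
q=\frac{(r_+-r_-)^2}{(r_+-r_-)^2+4r_\mu^2N}\in(0,1]\,,\qquad\dot q=-2q(1-q)\,.
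\label{sigma}
\end{equation}
The function $\sigma$ increases to infinity, and it equals $4$ on the photon sphere, where $rN'=2N$. Next we define
\begin{equation}
\alpha=\frac{\dot A}{A}=\sigma-\eta_{\rm i}\,,\qquad\beta=\frac{\dot B}{B}=\sigma-\eta_{\rm e}\,,\qquad\beta-\alpha=\delta\,.
\end{equation}
At a zero of $\alpha$ we have $\dot\alpha=\dot\sigma-\dot\eta_{\rm i}>\sigma-\eta_{\rm i}=0$, and the same holds for $\beta$. So each of these functions changes sign at most once, from minus to plus, and both are positive at large $r$.

Let $r_{\rm e}\le r_{\rm i}$ be the smallest radii in $[r_*,\infty)$ with $\beta\ge0$ and $\alpha\ge0$, respectively. The half-line splits into three consecutive intervals: the {\it inner zone}, $\beta<0$; the {\it intermediate zone}, $\alpha\le0\le\beta$; and the {\it outer zone}, $\alpha>0$. The first two may be empty. The inner zone exists when the electrons are cold enough, namely when $\eta_{\rm e}(r_*)>\sigma(r_*)$.

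\subsection{Shape of the balance potential}

\subsubsection{Critical function}

Differentiation of (\ref{theta}) gives
\begin{equation}
\left(1+Ae^{-\theta}+Be^{\theta}\right)\dot\theta=\alpha Ae^{-\theta}-\beta Be^{\theta}\,.
\label{thetadot}
\end{equation}
In the intermediate zone the right-hand side is negative. In the other two zones it vanishes at $\theta=y_c\equiv\frac12\ln(\dot A/\dot B)$. By (\ref{theta}), this happens when $\kappa$ equals the {\it critical function}
\begin{equation}
\Gamma(r)=y_c-Ae^{-y_c}+Be^{y_c}=P+\xi+2\sqrt{AB}\,\sinh\xi\,,\qquad\xi=\frac12\ln\frac\alpha\beta\,.
\label{Gamma}
\end{equation}
The root $\theta$ increases with $\kappa$. Also, $\xi>0$ in the inner zone and $\xi<0$ in the outer one. Therefore
\begin{equation}
\begin{array}{lll}
\mbox{inner zone:}&{\rm sign}\,\theta'={\rm sign}(\kappa-\Gamma)\,,&\Gamma>P\,;\\
\mbox{intermediate zone:}\quad&\theta'<0\,;&\\
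\mbox{outer zone:}&{\rm sign}\,\theta'={\rm sign}(\Gamma-\kappa)\,,\quad&\Gamma<P\,.
\end{array}
\label{signs}
\end{equation}
Let $\Gamma_-$ be the supremum of $\Gamma$ over the outer zone. Let $\Gamma_+$ be its infimum over the inner zone, with $\Gamma_+=+\infty$ if this zone is empty. Since $P$ decreases,
\begin{equation}
\Gamma_-\le P(r_{\rm i})\le P(r_{\rm e})\le\min(0,\Gamma_+)\,.
\label{order}
\end{equation}
The balance potential rises somewhere in the outer zone exactly when $\kappa<\Gamma_-$, and somewhere in the inner zone exactly when $\kappa>\Gamma_+$. These two cases exclude each other.

\subsubsection{Derivative of the critical function}

We put $L_{\rm a}=\eta_{\rm a}^2-\dot\eta_{\rm a}=\lambda_{\rm a}^2+4$ and $U=\sigma^2-\dot\sigma$. Then
\begin{equation}
\dot\alpha=\alpha(\sigma+\eta_{\rm i})+L_{\rm i}-U\,,\qquad\dot\beta=\beta(\sigma+\eta_{\rm e})+L_{\rm e}-U\,.
\label{ab}
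\end{equation}
It follows that $2\dot y_c=(L_{\rm i}-U)/\alpha-(L_{\rm e}-U)/\beta$. When we differentiate (\ref{Gamma}), the terms with $\dot A$ and $\dot B$ cancel by the definition of $y_c$. This leaves
\begin{equation}
\dot\Gamma=\left(1+Ae^{-y_c}+Be^{y_c}\right)\frac{W}{2\alpha\beta}\,,\qquad
W\equiv\beta(L_{\rm i}-U)-\alpha(L_{\rm e}-U)\,.
\end{equation}
In both zones $\alpha\beta>0$, so $\Gamma'$ has the sign of $W$. With the notation
$$
\ell=\frac{L_{\rm i}-L_{\rm e}}{\delta}=\eta_{\rm i}+\eta_{\rm e}-\gamma>0
$$
we can also write
\begin{equation}
W=\delta\,(L_{\rm e}+\ell\beta-U)=\delta\,(\dot\sigma-\dot\eta_{\rm e}-\gamma\beta-\alpha\beta)\,.
\label{W}
\end{equation}

Now we differentiate $W$. Since $\dot L_{\rm a}=2(L_{\rm a}-4)$, the derivative of $L_{\rm a}-U$ is $2(L_{\rm a}-U)-\Lambda$, where $\Lambda=\dot U-2U+8$. By (\ref{sigma}),
\begin{equation}
\Lambda=\frac38\sigma^3+\frac{5q-1}{4}\,\sigma^2+(1-q)(1+3q)\,\sigma+8\,.
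\label{Lambda}
\end{equation}
Using (\ref{ab}), we get
$$
\dot W=\beta(\sigma+\eta_{\rm e})(L_{\rm i}-U)-\alpha(\sigma+\eta_{\rm i})(L_{\rm e}-U)+2W-\delta\Lambda\,.
$$
The substitutions $\sigma+\eta_{\rm e}=\eta_{\rm i}+\eta_{\rm e}+\alpha$ and $\sigma+\eta_{\rm i}=\eta_{\rm i}+\eta_{\rm e}+\beta$ reduce this to
\begin{equation}
\dot W=(\eta_{\rm i}+\eta_{\rm e}+2)\,W+\delta\,(\ell\alpha\beta-\Lambda)\,.
\label{Wdot}
\end{equation}
The direction in which $W$ crosses zero is thus fixed by the sign of $\ell\alpha\beta-\Lambda$.

\subsubsection{Outer zone}

Here $\ell$, $\alpha$ and $\beta$ are positive, and their sum is $2\sigma-\gamma<2\sigma$. By the inequality of arithmetic and geometric means, $\ell\alpha\beta<\frac{8}{27}\sigma^3$. Hence
$$
\Lambda-\ell\alpha\beta>\frac{17}{216}\sigma^3-\frac14\sigma^2+8>0\,.
$$
For the last step, the constant term exceeds $\sigma^2/4$ when $\sigma\le4$, and the cubic term does so when $\sigma\ge4$. So $W$ has at most one zero, where it passes from plus to minus. The function $\Gamma$ first rises and then falls (either part may be absent), and the set $\{\Gamma>\kappa\}$ is an interval.

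\subsubsection{Inner zone}

Here $\alpha<\beta<0$ and $\eta_{\rm e}=\sigma+|\beta|$. At a zero of $W$, formulas (\ref{W}), (\ref{sigma}), (\ref{gamma}) and (\ref{bessel}) give
$$
\alpha\beta=\frac{\sigma^2}{4}+(1+q)\sigma+\gamma|\beta|-\dot\eta_{\rm e}
>\frac{\sigma^2}{4}+q\sigma+\eta_{\rm e}-\dot\eta_{\rm e}>\frac{\sigma^2}{4}+q\sigma\,.
$$
Consequently,
$$
\ell=2\sigma+|\alpha|+|\beta|-\gamma>2\sigma+2\sqrt{\alpha\beta}-2>3\sigma-2\,.
$$
For $\sigma\ge4$ we multiply these bounds and subtract (\ref{Lambda}):
$$
\ell\alpha\beta-\Lambda>\frac38\sigma^3-\frac14\sigma^2-\sigma-8+q\sigma\left(\frac74\sigma-4+3q\right)\ge4\sigma-8>0\,.
$$
So $W$ has at most one zero with $\sigma\ge4$, where it passes from minus to plus. If $\sigma(r_*)\ge4$, the function $\Gamma$ first falls and then rises, and the set $\{\Gamma<\kappa\}$ is an interval.

We combine the two zones under the assumption
\begin{equation}
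\sigma(r_*)\ge\min\{4,\ \eta_{\rm e}(r_*)\}\,.
\label{cond}
\end{equation}
It says that the surface is not below the photon sphere, or that the inner zone is empty. It holds for the radius $r_*=2r_+$ used in \cite{BG}, where $\sigma=4(2-r_-/r_+)$. Under (\ref{cond}), {\it the set on which $\theta'>0$ is either empty or a single interval.}

Two detached rising strata would enclose a falling one. By the rule of strata, $\theta'$ would then take the signs $+,-,+$ in this order. Thus, {\it under (\ref{cond}) there is at most one detached rising stratum.}

\subsection{Thresholds of stratification}

In this Subsection condition (\ref{cond}) is not used. We vary $\kappa$ with all other parameters fixed, and write $X=Ae^{-y}$, $Y=Be^{y}$, $S=X+Y$.

\subsubsection{Dependence on the axionic charge}

The quotient $\chi_\epsilon=[y(\kappa+\epsilon)-y(\kappa)]/\epsilon$ vanishes at $u_*$ and satisfies $\chi_{\epsilon\,uu}=f[(1+S_\epsilon)\chi_\epsilon-1]$. Here $S_\epsilon$ is the mean of $S$ between the two solutions. Property (iii), applied to $-\chi_\epsilon$ and $\chi_\epsilon-1$, gives $0\le\chi_\epsilon\le1$. Hence $S_\epsilon\to S$ locally uniformly. By compactness, $\chi_\epsilon$ converges locally uniformly, together with its derivative, to the unique bounded solution $\chi=\partial y/\partial\kappa$ of
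\begin{equation}
\chi_{uu}=f\left[(1+S)\chi-1\right],\qquad\chi(u_*)=0\,.
\label{chi}
\end{equation}
Property (i), applied to $-\chi$, shows that $\chi'(r_*)>0$. So $y'(r_*)$ is a continuous, strictly increasing function of $\kappa$.

For $\kappa\le0$ we have $\theta<0$ at $r>r_*$. Then (\ref{mv}) and (i) give $y'(r_*)<0$.

For $\kappa>0$ the bound (\ref{bounds}) gives $y\ge P_\infty$. Fix any $R>r_*$ and put
$$
D=\frac{1}{r_*}-\frac1R\,,\qquad b_R=\max_{[r_*,R]}(B-A)\,.
$$
Suppose that $\kappa>b_R$ and $y'(r_*)\le0$. As long as $y\le0$ and $r\le R$, equation (\ref{y}) gives $y_{uu}\le-r_{\rm A}^2(\kappa-b_R)$. So $y$ stays negative, and $P_\infty\le y(R)\le-\frac12r_{\rm A}^2D^2(\kappa-b_R)$. This is impossible for large $\kappa$. Consequently, {\it $y'(r_*)$ changes sign at a single value $\kappa_c$}, and
\begin{equation}
0<\kappa_c\le b_R+\frac{2|P_\infty|}{r_{\rm A}^2D^2}\,.
\label{kc}
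\end{equation}
At $\kappa=\kappa_c$ we have $y_{uu}(u_*)=-f\kappa_c<0$. The stratum adjoining the surface is therefore falling for $\kappa\le\kappa_c$ and rising for $\kappa>\kappa_c$.

\subsubsection{Stationary points of a monotonic profile}

Suppose that $y'\le0$ everywhere and $y'(r_1)=0$ at some $r_1>r_*$. At this point $y_{uu}=0$ and $y_{uuu}\le0$. By (\ref{mv}), $y(r_1)=\theta(r_1)$ and $\theta'(r_1)\ge0$. According to (\ref{signs}), there are only two possibilities:
\begin{equation}
r_1\ \mbox{is in the inner zone and}\ \kappa>P(r_1)\,,\qquad\mbox{or}\qquad
r_1\ \mbox{is in the outer zone and}\ \kappa<P(r_1)\,.
\label{alt}
\end{equation}

To find the sign of $\chi'(r_1)$, we introduce
$$
V=y+\frac{X-Y}{S}=y+\tanh(P-y)\,.
$$
This bounded function vanishes at the surface. It decreases strictly, because
$$
V'=y'\tanh^2(P-y)+P'\cosh^{-2}(P-y)<0\,.
$$
In terms of $V$, equation (\ref{y}) reads $y_{uu}=f[(1+S)y-\kappa-SV]$. We put $V_1=V(r_1)$ and $\tau=V_1-\kappa$, and form the bounded function
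\begin{equation}
\zeta=y+\tau\chi-V_1\,.
\label{zeta}
\end{equation}
By (\ref{chi}), it satisfies
$$
\zeta_{uu}-f(1+S)\,\zeta=fS\,(V_1-V)\,,\qquad\zeta(r_*)=-V_1>0\,.
$$
The right-hand side is negative for $r<r_1$ and positive for $r>r_1$.

Assume that $\zeta'(r_1)\ge0$. If $\zeta(r_1)\ge0$, property (i) makes $\zeta$ unbounded. If $\zeta(r_1)<0$, property (ii) applied to $-\zeta$ gives $\zeta(r_*)\le0$. Both conclusions are false, so
$$
\zeta'(r_1)=\tau\chi'(r_1)<0\,.
$$
At $r_1$ the balance condition gives $y-\kappa=X-Y$, so $\tau=(X-Y)(1+1/S)$. The difference $P-y$ also has the sign of $X-Y$. Hence $\tau$ has the sign of $(P-y)+(y-\kappa)=P-\kappa$, and
\begin{equation}
{\rm sign}\,\chi'(r_1)={\rm sign}\,[\kappa-P(r_1)]\,.
\label{chisign}
\end{equation}

\subsubsection{The interval of pure polarization}

Let ${\cal I}$ be the set of $\kappa$ for which $y'\le0$ everywhere, that is, ${\cal R}=0$. It is closed, because $y'$ depends continuously on $\kappa$. If $\Gamma_-\le\kappa\le\min(0,\Gamma_+)$, then $\theta'\le0$ and $y'(r_*)<0$, and the rule of strata gives $\kappa\in{\cal I}$. In particular, ${\cal I}$ contains $\kappa_0\equiv P(r_{\rm e})$, by (\ref{order}).

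Let $\kappa\in{\cal I}$ and $\kappa>\kappa_0$. The second alternative in (\ref{alt}) is impossible, since $P\le\kappa_0$ in the outer zone. By (\ref{chisign}), $\chi'>0$ at every interior zero of $y'$, and we already know that $\chi'(r_*)>0$.

We now replace $\kappa$ by $\kappa-\epsilon$ with small $\epsilon>0$. Beyond some radius independent of $\epsilon$, the derivative $y'$ remains negative by (\ref{far}). On the remaining compact interval it changes by $-\epsilon\chi'+o(\epsilon)$ uniformly. This makes it negative near its former zeros and keeps it negative elsewhere. So $\kappa-\epsilon\in{\cal I}$ for all small $\epsilon$. Since ${\cal I}$ is closed, it contains the whole segment $[\kappa_0,\kappa]$.

Let $\kappa\in{\cal I}$ and $\kappa<\kappa_0$. Now $y'(r_*)<0$, and the first alternative in (\ref{alt}) is impossible. So $\chi'<0$ at all zeros of $y'$, and the same argument gives $[\kappa,\kappa_0]\subset{\cal I}$. Thus ${\cal I}$ is an interval.

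It is bounded above by $\kappa_c$. For a lower bound, note that $P_\infty\le y\le0$ when $\kappa\in{\cal I}$. Put $a_R=\max_{[r_*,R]}A$ and $C=P_\infty-\kappa-a_Re^{-P_\infty}$. If $C>0$, then $y_{uu}\ge r_{\rm A}^2C$ on $[r_*,R]$. Since $y'(R)\le0$, the potential drops there by at least $\frac12r_{\rm A}^2D^2C$, and this cannot exceed $|P_\infty|$.

We conclude that {\it stratification is absent if and only if $\kappa_-\le\kappa\le\kappa_+$}, where for every $R>r_*$
\begin{equation}
P_\infty-a_Re^{-P_\infty}-\frac{2|P_\infty|}{r_{\rm A}^2D^2}\le\kappa_-\le\Gamma_-\,,\qquad
\min(0,\Gamma_+)\le\kappa_+\le\kappa_c\,.
\label{window}
\end{equation}

\subsection{Classification of the profiles}

Let (\ref{cond}) hold. The outermost stratum is falling, the first stratum is rising only for $\kappa>\kappa_c$, and there is at most one detached rising stratum. Together with the preceding result, this gives the classification
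\begin{equation}
{\cal R}=\left\{\begin{array}{ll}
2\,,&\kappa<\kappa_-\,,\\
0\,,&\kappa_-\le\kappa\le\kappa_+\,,\\
2\,,&\kappa_+<\kappa\le\kappa_c\,,\\
1\ \mbox{or}\ 3\,,\quad&\kappa>\kappa_c\,.
\end{array}\right.
\label{table}
\end{equation}

If the inner zone is empty, then $\theta'\le0$ for all $\kappa\ge\Gamma_-$, and there is no detached rising stratum. In this case $\kappa_+=\kappa_c$, and ${\cal R}=1$ for all $\kappa>\kappa_c$.

If the inner zone exists, three reversals require
\begin{equation}
\max(0,\Gamma_+)<\kappa\le\Gamma(r_*)\,.
\label{three}
\end{equation}
Indeed, for ${\cal R}=3$ we have $\kappa>\kappa_c>0$, and the rule of strata gives a point with $\theta'<0$ followed by a point with $\theta'>0$. The second point requires $\kappa>\Gamma_+$. If $\kappa$ exceeded $\Gamma(r_*)$, we would also have $\theta'(r_*)>0$, and the set $\{\theta'>0\}$ would not be an interval. So ${\cal R}=1$ for all sufficiently large $\kappa$.

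\subsection{Strong coupling}

\subsubsection{Explicit thresholds}

Let $r_{\rm A}\to\infty$ at fixed metric, $r_*$, $T_0$, $A_*$ and $\kappa$. This means that the coupling grows and the density grows as $r_{\rm A}^2$. The functions $\theta$ and $\Gamma$ do not change in this limit. For equation (\ref{y}) the coefficient in (\ref{mv}) obeys $g\ge f\ge r_{\rm A}^2$. We put
$$
w=|\theta(r_*)|\,e^{-r_{\rm A}(u-u_*)}+r_{\rm A}^{-2}\sup|\theta_{uu}|\,.
$$
Then $w_{uu}-gw\le-\sup|\theta_{uu}|$. Property (iii), applied to $\pm(y-\theta)-w$, gives
\begin{equation}
|y-\theta|\le w\,.
\label{approx}
\end{equation}
Hence $y\to\theta$ at every $r>r_*$, and any strict rise or fall of $\theta$ is reproduced by $y$ when $r_{\rm A}$ is large. In particular, each fixed $\kappa<\Gamma_-$ or $\kappa>\Gamma_+$ eventually lies outside ${\cal I}$. Also, $b_R\to0$ as $R\to r_*$, so (\ref{kc}) gives $\kappa_c\to0$. With (\ref{window}) we obtain
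\begin{equation}
\kappa_-\to\Gamma_-\,,\qquad\kappa_+\to\min(0,\Gamma_+)\,,\qquad\kappa_c\to0\,.
\label{limits}
\end{equation}
The limiting thresholds are thus given by the extrema of the explicit function (\ref{Gamma}).

\subsubsection{Plasma with four strata}

Assume that $\sigma(r_*)\ge4$, that the inner zone exists, and that $\max(0,\Gamma_+)<\kappa<\Gamma(r_*)$. By (\ref{signs}), $\theta$ falls near the surface and rises farther out. For large $r_{\rm A}$ the same fall and rise appear in $y$, and $\kappa>\kappa_c$. Hence ${\cal R}=3$. So the necessary condition (\ref{three}) becomes sufficient in this limit, apart from its upper endpoint.

It remains to show that such $\kappa$ exist. Since $\Gamma(r_*)>P(r_*)=0$, it is enough to have $W(r_*)<0$. By (\ref{W}), $W/\delta<\sigma^2/4+2\sigma+2|\beta|-|\alpha||\beta|$ in the inner zone. It is therefore sufficient that, at the surface,
\begin{equation}
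\eta_{\rm e}>\sigma\,,\qquad(\eta_{\rm e}-\sigma)(\eta_{\rm i}-\sigma-2)\ge\frac{\sigma^2}{4}+2\sigma\,.
\label{cold}
\end{equation}
Formulas (\ref{ric}) and (\ref{bessel}) give $\eta(\lambda)>\lambda$. So (\ref{cold}) holds for any mass ratio when the temperature is low enough. For example, take $r_*=3r_g$ and $r_\mu\ll r_g$, so that $\sigma\simeq16$. A hydrogen plasma with $k_BT(r_*)\le m_{\rm e}c^2/20\simeq25$~keV then satisfies (\ref{cold}). Thus, {\it the bound ${\cal R}\le3$ is sharp.}

\section{Boltzmann electron-positron plasma}

\subsection{Standard Lorentz force}

For equal masses $A=B$ and $P=0$, and (\ref{y}) becomes
$$
y_{uu}=f\,[y-\kappa+2B\sinh y]\,.
$$
If $\kappa=0$, uniqueness gives $y\equiv0$. The equation is invariant under $(y,\kappa)\to(-y,-\kappa)$, so we may take $\kappa>0$. Then $\theta>0$, and (\ref{thetadot}) reads
$$
(1+2B\cosh\theta)\,\dot\theta=-2\beta B\sinh\theta\,.
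$$
The function $\beta$ can change sign only from minus to plus. So $\theta$ cannot rise after it has fallen.

Property (i), applied to $-y$, gives $y'(r_*)>0$, and (\ref{far}) gives $y(\infty)=0$. The first stratum is therefore rising, and a falling one follows it. By the rule of strata, a third stratum would require $\theta$ to fall and then rise. Thus, {\it for every $K\ne0$ the electric field changes sign exactly once}, at any temperature and for any $r_*>r_+$.

\subsection{Remark about the symmetric extension of the Lorentz force}

The model of \cite{BG} also admits a force in which $F_{ik}$ is replaced by $F_{ik}+\Phi F^*_{ik}$. The particles then feel the super-potential $\Psi=\Theta+\mu\int_{r_*}^r\Phi\,r^{-2}dr$, which obeys (\ref{key}) with the term $(r_{\rm A}^2\Theta-\mu K)/N$ omitted. Section III applies without change, and the balance potential is $\Theta_{\rm P}$.

For the electron-positron plasma $\Theta_{\rm P}=0$, so $\Psi\equiv0$ is the only bounded solution. In \cite{BG} this was inferred from an approximate solution and numerical analysis. For the electron-ion plasma $\Theta_{\rm P}$ decreases strictly from zero. Property (i) gives $\Psi'(r_*)<0$, and the rule of strata shows that $\Psi$ is monotonic. With this extension, the radial electromagnetic force on the particles never changes sign.

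\section{Discussion}

Stratification results from a competition between two preferred values of the potential. The axion field drives $y$ toward the constant $\kappa$, while the plasma drives it toward the decreasing function $P(r)$. The relative weight of the plasma is set by $A$ and $B$. These functions first decrease if gravity thins the plasma quickly enough, and they always grow as $r^4$ at large distances. The region of axionic influence can therefore be a shell lying at some height above the surface, and this is the origin of the detached strata.

This picture refines the qualitative rule of \cite{BG}, which associates stratification with opposite directions of the axionic and Pannekoek--Rosseland fields. For $\kappa<\kappa_-$ both sources lower the potential near the surface. Nevertheless the plasma is stratified, because the potential falls too far and must rise again to join $P(r)$.

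The results have the following limits.
\begin{itemize}
\item As in \cite{BG}, the metric is fixed, the plasma is isothermal and extends to infinity, and the axion potential does not enter the field equation. Dynamical stability is not considered.
\item At finite $r_{\rm A}$ the thresholds are bounded by (\ref{kc}) and (\ref{window}), but we have no closed formula for them. Condition (\ref{three}) is then only necessary.
\item The bound ${\cal R}\le3$ is not proved when (\ref{cond}) fails, although the criterion $\kappa_-\le\kappa\le\kappa_+$ remains valid there.
\item Multiply charged ions and degenerate components at positive temperature are covered only by Section III. The one-component electron gas at zero temperature is not treated.
\end{itemize}

Let us list the conclusions.

1. For every equilibrium plasma with positive temperature and charges of both signs, the nonlinear key equation has exactly one bounded solution. The total charge (\ref{Q}) is independent of the axionic charge and of the coupling constant. The axion field affects the potential at large distances only at the order $r^{-4}$.

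2. The Boltzmann electron-ion plasma is stratified if and only if the reduced axionic charge $\kappa$ lies outside one finite interval $[\kappa_-,\kappa_+]$. At strong coupling the ends of this interval tend to the explicit values (\ref{limits}).

3. Outside the photon sphere this plasma has at most four strata, distributed according to (\ref{table}). Profiles with one, two, three and four strata all occur. Four strata require electrons that are cold enough for the inner zone to exist.

4. The Boltzmann electron-positron plasma has exactly two strata for every nonzero axionic charge.

\end{document}
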